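\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Interpolation in vector-valued de Branges spaces]{A stable obstruction to interpolation in vector-valued de Branges spaces}
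\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeroes of a sine-type function form a complete interpolating sequence for the Paley-Wiener space. For $n\times n$ matrix functions, the Riesz bounds of such a sequence deteriorate at most linearly in $n$. We show that the exponent one is sharp and, as our main result, that no small perturbation removes the loss. Hence matrix inner functions cannot be approximated by interpolating Blaschke-Potapov products with constants independent of the dimension. We also find an operator-valued Blaschke-Potapov product, with simple and separated zeroes, for which the approximation problem of Garnett and Jones has a negative answer. Its model space is a copy of a sum of Paley-Wiener spaces with summable types. The proof realises a conditional basis through spectral projections, and then uses an invariant cone to follow the conditionality through the perturbation.
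\end{abstract}

\maketitle

\section{Introduction}

\subsection{Vector-valued model spaces}

Let $\E$ be a separable Hilbert space. We write $H^2(\E)$ for the Hardy space of $\E$-valued functions on the upper half-plane $\C_+$, and $H^\infty(\E)$ for the bounded analytic functions on $\C_+$ whose values are operators on $\E$. We call $\Theta\in H^\infty(\E)$ inner if its boundary values are unitary. Its model space is
\[
K_\Theta=H^2(\E)\ominus\Theta H^2(\E),
\]
and $P_\Theta$ is the orthogonal projection onto $K_\Theta$. Meromorphic inner functions correspond to vector-valued de Branges spaces. For these, the derivative of the phase is, up to a factor $2$,
\[
\phi'(x)=\tr\big(-i\,\Theta(x)^*\Theta'(x)\big).
\]
The simplest example is the diagonal function with entries $e^{ia_kz}$, $a_k>0$. Its model space is the Fourier image of $\bigoplus_k L^2(0,a_k)$, that is, a sum of Paley-Wiener spaces.

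A \emph{node} is a pair $(\lambda,e)$, where $\lambda\in\C_+$ and $e\in\E$ is a unit vector. The normalised reproducing kernel at this node is
\[
k_{\lambda,e}(z)=\sqrt{\frac{\Im\lambda}{\pi}}\,\frac{i\,e}{z-\bar\lambda},
\qquad
\langle f,k_{\lambda,e}\rangle=\sqrt{4\pi\Im\lambda}\,\langle f(\lambda),e\rangle .
\]

\begin{definition}
Let $\Lambda$ be a sequence of nodes with kernels $k_j$. Its Riesz bounds $A(\Lambda),B(\Lambda)\in[0,\infty]$ are the best constants such that, for all finite sums,
\[
A(\Lambda)\sum|c_j|^2\le\Big\|\sum c_jk_j\Big\|^2\le B(\Lambda)\sum|c_j|^2 .
\]
The sequence is interpolating if $A(\Lambda)>0$ and $B(\Lambda)<\infty$. We let $M_\Lambda$ be the closed span of the $k_j$, and $P_\Lambda$ the orthogonal projection onto it.
\end{definition}

An inner function whose model space equals $M_\Lambda$ for an interpolating $\Lambda$ is called an interpolating Blaschke-Potapov product.

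If $\norm{P_\Lambda-P_\Theta}<1$, then $P_\Theta$ maps $M_\Lambda$ isomorphically onto $K_\Theta$ and takes the $k_j$ to reproducing kernels of $K_\Theta$. These form a Riesz basis exactly when $\Lambda$ is interpolating, and $\Lambda$ is then said to be complete interpolating for $K_\Theta$. This is the projection method of Hru\v{s}\v{c}\"ev, Nikolskii and Pavlov \cite{HNP}.

\subsection{Sine-type functions and approximation}

Much of what is known about sampling and interpolation in de Branges spaces comes from constructing a function with separated zeroes and prescribed size away from them. This is the role of the multipliers in \cite{LS}, and in the density theorems of Marzo, Nitzan and Olsen for a doubling phase \cite{MNO}. The prototype is the theorem of Levin and Golovin on sine-type functions \cite{Le}. We use a conformally invariant form of that notion, in which $\rho(z,w)=|z-w|/|z-\bar w|$.

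\begin{definition}
A function $G\in H^\infty(\E)$ is of sine type, with constant $\kappa\ge1$, if $\norm{G}_\infty\le\kappa$ and there is a set $Z(G)\subset\C_+$ such that:
\begin{itemize}
\item[(a)] $\rho(\lambda,\lambda')\ge1/\kappa$ for distinct $\lambda,\lambda'\in Z(G)$;
\item[(b)] $G(z)$ is invertible off $Z(G)$, and $\norm{G(z)^{-1}}\le\kappa/\rho(z,Z(G))$;
\item[(c)] for $\lambda\in Z(G)$, the kernel of $G(\lambda)^*$ is spanned by a unit vector $e_\lambda$.
\end{itemize}
We set $\Lambda(G)=\{(\lambda,e_\lambda):\lambda\in Z(G)\}$.
\end{definition}

If $\dim\E<\infty$, then $\Lambda(G)$ is interpolating. This is a special case of Treil's extension of Carleson's theorem \cite{Tr}; see \cite{AI} for vector exponentials and their use in control theory. For inner $G$, condition (b) expresses linear growth of the resolvent of the model operator. Benamara and Nikolski \cite{BN} showed that, for contractions with finite defects, such growth leads to similarity to a normal operator. Kupin and Treil \cite{KT} showed that this fails for trace class defects.

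A single bad function may still be close to good ones. Garnett and Jones asked whether every scalar inner function is a uniform limit of interpolating Blaschke products (see \cite[Chapter X]{Ga}, and \cite{GN,HN} for partial results). Since $\norm{P_{\Theta_1}-P_{\Theta_2}}\le\norm{\Theta_1-\Theta_2}_\infty$, such an approximation produces complete interpolating sequences. It is therefore tied to Nikolski's question on their existence, see \cite{Bo}. We consider the approximation problem for operator-valued functions, in the weaker metric $\norm{P_\Lambda-P_\Theta}$.

\subsection{Main result}

\begin{theorem}\label{finite}
For every $0<\gamma<1$ there are $\eps,c,\kappa>0$ with the following property. For every even $n$ there is a meromorphic $n\times n$ inner function $\Theta$, with $\sup\phi'\le2\inf\phi'$, such that every sequence of nodes with
\begin{equation}\label{gap}
\norm{P_\Lambda-P_\Theta}\le\eps
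\end{equation}
satisfies
\[
B(\Lambda)\ge c\,n^{\gamma}\qquad\text{and}\qquad A(\Lambda)\le c^{-1}n^{-\gamma}.
\]
Moreover, every $G\in H^\infty(\C^n)$ with $\norm{G-\Theta}_\infty\le\eps/2$ is of sine type with constant $\kappa$, and $\Lambda(G)$ satisfies \eqref{gap}.
\end{theorem}

In infinite dimensions, approximation is impossible.

\begin{theorem}\label{infinite}
There are $\eps,\kappa>0$ and a meromorphic inner function $\Theta\in H^\infty(\ell^2)$, with $\phi'$ bounded above and below by positive constants, such that \eqref{gap} implies
\[
B(\Lambda)=\infty\qquad\text{and}\qquad A(\Lambda)=0.
\]
In particular, no interpolating Blaschke-Potapov product lies within uniform distance $\eps$ of $\Theta$. Every $G\in H^\infty(\ell^2)$ with $\norm{G-\Theta}_\infty\le\eps/2$ is of sine type with constant $\kappa$, and $\Lambda(G)$ satisfies \eqref{gap}.
\end{theorem}

For sine-type functions the exponent cannot exceed one, by the following quantitative form of a known argument (cf.\ \cite{Tr}).

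\begin{proposition}\label{upper}
Let $G$ be of sine type with constant $\kappa$, and let $\Lambda=\Lambda(G)$. Then $M_\Lambda^\perp=GH^2(\E)$, and the kernels of $\Lambda$ have a biorthogonal system with norms at most $\kappa^2$. If $\dim\E=n<\infty$, then
\[
B(\Lambda)\le Cn\qquad\text{and}\qquad A(\Lambda)\ge (Cn)^{-1},
\]
where $C$ depends only on $\kappa$.
\end{proposition}

The loss in the matrix Levin-Golovin theorem is thus a power of $n$, with optimal exponent one. By comparison, the loss in the matrix Carleson embedding theorem is logarithmic \cite{NPTV}. Theorem \ref{infinite} gives an open set of sine-type functions whose vector exponentials are complete and uniformly minimal on a family of intervals of finite total length, but satisfy neither Riesz inequality (Remark \ref{exponentials}).

The closest earlier result known to us is the counterexample in \cite{KT}. What we add is stability under perturbation and the sharp exponent. We note that, in infinite dimensions, the Fredholm index gives easy obstructions to approximation when $\Theta$ is non-invertible on an open set. Our $\Theta$ has only simple, separated zeroes, and its model space is spanned by the corresponding kernels.

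The results have two limitations. They say nothing about the scalar problem of Garnett and Jones. Also, they obstruct the approximation of $K_\Theta$ by spaces $M_\Lambda$, and not the existence of complete interpolating sequences: our spaces are copies of sums of Paley-Wiener spaces, and so they have such sequences.

The conditional bases we use are dyadic versions of the weighted trigonometric systems of Babenko. For their conditionality constants, see \cite{GW}. Combining a conditional basis with a lacunary spectrum is a familiar source of counterexamples in operator theory, and invariant cones are a standard tool in hyperbolic dynamics.

\subsection{Outline of the paper}
Section \ref{prelim} contains the stability lemma for conditional bases and a formula for spectral projections. In Section \ref{constr} we build $\Theta$, and describe the zeroes and spectral projections of all nearby functions. The theorems and Proposition \ref{upper} are proved in Section \ref{proofs}.

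\section{Preliminaries}\label{prelim}

We fix $0<\gamma<\tau<1$. The symbols $\lesssim$, $\simeq$ and $O(\cdot)$ hide constants that depend only on $\gamma$ and $\tau$. The orthogonal projection of $L^2(\R;\E)$ onto $H^2_-=L^2\ominus H^2$ is denoted by $\mathbb P_-$.

\subsection{Two conditional bases}

Let $I$ be an interval of integers whose length $L$ is a power of two. Its dyadic subintervals are those obtained by repeated halving, including $I$ and the singletons. For a sequence $c=(c_k)_{k\in I}$ and a dyadic $J$, put $s_J(c)=\sum_{k\in J}c_k$. When $|J|\ge2$, let $h_J$ be the Haar function of $J$, normalised in $\ell^2$. Define
\[
\norm{c}_\pm^2=L^{\mp\tau-1}|s_I(c)|^2+\sum_{|J|\ge2}|J|^{\mp\tau}|\langle c,h_J\rangle|^2 .
\]
These two Hilbert norms are dual to each other. We also set
\[
\mu_J(c)=|J|^{-(1+\tau)/2}|s_J(c)|,\qquad
\omega_J(c)^2=\sum_{J'\subseteq J,\ |J'|\ge2}|J'|^{-\tau}|\langle c,h_{J'}\rangle|^2 .
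\]

\begin{lemma}\label{basis}
For every $k$ we have $\norm{\one_{(-\infty,k]}c}_\pm\lesssim\norm{c}_\pm$. Moreover, for dyadic $J$,
\begin{equation}\label{local}
\norm{\one_Jc}_+^2\simeq\mu_J(c)^2+\omega_J(c)^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $J'\supsetneq J$, then $|\langle\one_Jc,h_{J'}\rangle|^2=|s_J(c)|^2/|J'|$. Summing a geometric series gives \eqref{local}.

By duality, it suffices to prove the first claim for $\norm{\cdot}_-$. We have
\[
\sum_{|J|=2^i}\frac{|s_J(c)|^2}{|J|}=\frac{|s_I(c)|^2}{L}+\sum_{|J|>2^i}|\langle c,h_J\rangle|^2 .
\]
Multiplying by $2^{i\tau}$ and summing in $i$, we get
\[
\norm{c}_-^2\simeq\sum_J|J|^{\tau-1}|s_J(c)|^2 .
\]
Let $c'=\one_{(-\infty,k]}c$. Unless $J$ contains both $k$ and $k+1$, the sum $s_J(c')$ is $s_J(c)$ or $0$. There is at most one exceptional $J$ of each length. The maximal dyadic intervals in $I\cap(-\infty,k]$ have distinct lengths. Call them $J_i$, where $|J_i|=2^i$, and put $t_i=|J_i|^{(\tau-1)/2}|s_{J_i}(c)|$. For the exceptional $J$ of length $2^j$,
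\[
|J|^{(\tau-1)/2}|s_J(c')|\le\sum_{i<j}2^{-(j-i)(1-\tau)/2}\,t_i .
\]
Since $\tau<1$, Young's inequality bounds the sum of the squares of these terms by a constant times $\sum t_i^2\lesssim\norm{c}_-^2$.
\end{proof}

The definitions and the lemma extend to sequences with values in a Hilbert space, by expansion in an orthonormal basis.

\subsection{Stability of conditionality}

A constant sequence satisfies $\sum_k\norm{\one_{\{k\}}c}_+^2\simeq L^\tau\norm{c}_+^2$. The next lemma shows that this growth survives a perturbation of the projections whose size does not depend on $L$.

\begin{lemma}\label{stable}
Given $C_0\ge1$, there are a power $m$ of two and constants $\eta,c_0>0$ such that the following holds.

Let $L=|I|$ be a power of $m$, let $\mathcal H$ and $\K$ be Hilbert spaces, and let $X$ be the space of $\K$-valued sequences on $I$ with norm $\norm{\cdot}_+$. Let $W:\mathcal H\to X$ and $W':X\to\mathcal H$ have norms at most $C_0$. Assume that $\Ran W$ contains a non-zero constant sequence, and that $WW'\one_JW=\one_JW$ for all dyadic $J$. Let $\Delta_J$ be operators on $\mathcal H$, indexed by the dyadic intervals, such that
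\[
\Delta_{J'}\Delta_J=\Delta_{J'}\quad(J'\subseteq J),\qquad\norm{\Delta_J-W'\one_JW}\le\eta .
\]
Then there is $v\neq0$ with
\[
\sum_{k\in I}\norm{\Delta_{\{k\}}v}^2\ge c_0L^\gamma\norm{v}^2 .
\]
\end{lemma}

\begin{proof}
Put $\Delta^0_J=W'\one_JW$. For $u\in\mathcal H$, we abbreviate $\mu_J(Wu)$ to $\mu_J(u)$. This is a seminorm, and $\mu_J(\Delta_J^0u)=\mu_J(u)$. For disjoint dyadic intervals we have $\sum\omega_J(c)^2\le\norm{c}_+^2$. So by Lemma \ref{basis} there is $C_1\ge C_0$, depending only on $C_0$ and $\tau$, such that $\mu_J(u)\le C_1\norm{u}$ and
\begin{equation}\label{dom}
\Big(\sum\norm{\Delta^0_Ju}^2\Big)^{1/2}\le C_1\Big(\sum\mu_J(u)^2\Big)^{1/2}+C_1\norm{u}
\end{equation}
for every family of disjoint dyadic intervals. Choose $m$, and then $\eta$, so that
\[
m^{\tau/2}\ge8C_1,\qquad m^{(\tau-\gamma)/2}\ge2,\qquad 2C_1^2\eta\sqrt m\le1 .
\]

Let $c\in\Ran W$ be constant and non-zero, and set $v=W'c$. Then $Wv=c$ and $\Delta_I^0v=v$. Also $\norm{v}\le C_1\norm{c}_+=C_1\mu_I(v)$. Put $v_J=\Delta_Jv$. By the children of $J$ we mean its $m$ dyadic subintervals of length $|J|/m$. With $J$ running over the dyadic intervals of length $L/m^s$, and $J'$ over the children of $J$, define
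\[
p_s^2=\sum_J\mu_J(v_J)^2,\qquad q_s^2=\sum_J\norm{v_J}^2,\qquad r_s^2=\sum_J\sum_{J'}\mu_{J'}(v_J)^2 .
\]
The inequality $|s_J|^2\le m\sum_{J'}|s_{J'}|^2$ gives $r_s\ge m^{\tau/2}p_s$. Since $v_{J'}=\Delta_{J'}v_J$, we have $\norm{v_{J'}-\Delta^0_{J'}v_J}\le\eta\norm{v_J}$. Together with \eqref{dom}, this yields
\[
p_{s+1}\ge r_s-C_1\eta\sqrt m\,q_s,\qquad
q_{s+1}\le C_1r_s+(C_1+\eta\sqrt m)\,q_s .
\]

We claim that the cone $q_s\le4C_1p_s$ is invariant. Indeed, this inequality implies $q_s\le r_s/2$, and therefore
\[
p_{s+1}\ge r_s/2\ge m^{\gamma/2}p_s,\qquad q_{s+1}\le2C_1r_s\le4C_1p_{s+1}.
\]
From $\norm{v_I-v}\le\eta\norm{v}$ we get $q_0\le2\norm{v}$ and $p_0\ge\norm{v}/(2C_1)$, so we start inside the cone. When $m^s=L$, we obtain
\[
q_s\ge\frac{p_s}{C_1}\ge\frac{L^{\gamma/2}\norm{v}}{2C_1^2}. \qedhere
\]
\end{proof}

\subsection{Spectral projections}

We need the following case of the commutant lifting theorem of Sarason and Sz.-Nagy--Foia\c{s} \cite{NF}. Let $M\subset H^2(\E)$ be a closed subspace such that $M^\perp$ is invariant under multiplication by bounded scalar analytic functions, and let $G_0\in H^\infty(\E)$. Then there is $F\in H^\infty(\E)$ with
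\begin{equation}\label{lift}
(G_0-F)H^2(\E)\perp M,\qquad\norm{F}_\infty=\norm{P_MG_0|_{H^2(\E)}} .
\end{equation}

Suppose that $G\in H^\infty(\E)$ has a uniformly bounded inverse on the line $\Im z=y$. For $v\in H^2(\E)$, split $G^{-1}v=u_++u_-$ on this line, where $u_+$ and $u_-$ belong to the Hardy spaces of the half-planes above and below it. Define
\[
\Pi v=Gu_-\quad\text{on }\R .
\]

\begin{lemma}\label{projection}
We have $\Pi v\in H^2(\E)$. If $(\lambda,e)$ is a node with $G(\lambda)^*e=0$, then
\[
\langle\Pi v,k_{\lambda,e}\rangle=
\begin{cases}\langle v,k_{\lambda,e}\rangle&\text{if }\Im\lambda>y,\\ 0&\text{if }\Im\lambda<y.\end{cases}
\]
\end{lemma}

\begin{proof}
Consider the function equal to $Gu_-$ for $0<\Im z<y$, and to $v-Gu_+$ for $\Im z>y$. The two pieces have the same $L^2$ boundary values on $\Im z=y$, so the function is analytic in $\C_+$ by Morera's theorem. Its $L^2$ norms on horizontal lines are bounded. Hence it belongs to $H^2(\E)$, and its boundary values are $\Pi v$. It remains to evaluate at $\lambda$ and to use that $e\perp\Ran G(\lambda)$.
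\end{proof}

\section{Basic constructions: the inner function and its perturbations}\label{constr}

\subsection{The inner function}

Let $d$ be a positive integer or $\infty$, and let $\I=\{k\in\Z:-d<k\le0\}$. Divide $\I$ into intervals, called blocks, whose lengths are powers of two, and give each block a sign. The blocks are chosen in Section \ref{proofs}. No estimate in the present section depends on $d$ or on that choice.

Let $(e_k)$ be the standard basis of $\ell^2(\I)$. For $k\in\Z$, let $P_k$ be the orthogonal projection onto the coordinates $j\le k$, and put $Q_k=\Id-P_k$.

For a block $I$ of sign $\pm$, choose a basis $(x_k)_{k\in I}$ of $\ell^2(I)$ such that
\[
\Big\|\sum c_kx_k\Big\|=\norm{c}_\pm,\qquad
\operatorname{span}\{x_j:j\in I,\ j>k\}=Q_k\ell^2(I).
\]
This is the Gram-Schmidt process, started from the last index. Starting instead from the first index, we get a unitary operator on $\ell^2(I)$ which maps $\operatorname{span}\{x_j:j\in I,\ j\le k\}$ onto $P_k\ell^2(I)$ for every $k$. Let $U$ be the direct sum of these unitaries over all blocks.

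Define $R_k$ by $R_kx_j=x_j$ for $j\le k$ and $R_kx_j=0$ for $j>k$, and put $\widetilde R_k=UR_kU^*$. By Lemma \ref{basis}, $\norm{R_k}\lesssim1$. Since $\ker R_k=\Ran Q_k$ and $\Ran\widetilde R_k=\Ran P_k$, we have
\begin{equation}\label{rel}
R_kP_k=R_k,\quad P_kR_k=P_k,\quad P_k\widetilde R_k=\widetilde R_k,\quad\widetilde R_kP_k=P_k .
\end{equation}

Let $\delta>0$ be small in terms of $\gamma$ and $\tau$, and let $N$ be the least integer with $2^{-N}\le\delta^3$. Put $a_k=N^k$ for $k\in\Z$, and define $D(z)e_k=e^{ia_kz}e_k$. On $\E=\ell^2(\I)\oplus\ell^2(\I)$, set
\[
\DD=\begin{pmatrix}D&0\\0&D\end{pmatrix},\qquad
\UU=\begin{pmatrix}0&U\\ \Id&0\end{pmatrix},\qquad
G_0=\DD-\delta\UU,
\]
and
\begin{equation}\label{theta}
\Theta=G_0\,O^{-1},\qquad O=\Id-\delta\UU^*\DD .
\end{equation}
The function $O$ is invertible in $H^\infty(\E)$. Since $\DD(z)-\Id$ is compact, $O^{-1}$ is meromorphic in $\C$ by the analytic Fredholm theorem. On $\R$ we have $G_0^*G_0=O^*O$, so $\Theta$ is a meromorphic inner function. Moreover,
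\begin{equation}\label{near}
\norm{P_\Theta-P_\DD}\le\norm{\Theta-\DD}_\infty\le4\delta .
\end{equation}
Differentiation gives $\Theta^*\Theta'=(1-\delta^2)(O^*)^{-1}\DD^*\DD'O^{-1}$ on $\R$. Hence
\begin{equation}\label{phase}
\frac{1-\delta}{1+\delta}\le\frac{\phi'(x)}{2\sum_{k\in\I}a_k}\le\frac{1+\delta}{1-\delta}.
\end{equation}
The function $\Theta$ is a Frostman shift of $\DD$. Multiplication by $\sqrt{1-\delta^2}\,(\Id-\delta\DD\UU^*)^{-1}$, the Crofoot transform, maps $K_\DD$ unitarily onto $K_\Theta$.

In the rest of this section, $G\in H^\infty(\E)$ is an arbitrary function with
\begin{equation}\label{G}
\norm{G-G_0}_\infty\le\delta^3 .
\end{equation}

\subsection{The zeroes}

For $k\in\Z$, put $y_k=(\log2)/a_k$ and $\Sigma_k=\{y_k\le\Im z\le y_{k-1}\}$. Then
\begin{equation}\label{sizes}
\begin{aligned}
|e^{ia_jz}|&\ge1/2&&\text{if }j\le k\text{ and }\Im z\le y_k,\\
|e^{ia_jz}|&\le\delta^3&&\text{if }j>k\text{ and }\Im z\ge y_k .
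\end{aligned}
\end{equation}
We compare $G$ with a truncation $G^{(k)}$, which has an explicit approximate inverse $H_k$. With $Y_k=D^{-1}P_k$, these are
\[
G^{(k)}=\begin{pmatrix}DP_k&-\delta U\\-\delta\,\Id&DP_k\end{pmatrix},\qquad
H_k=\begin{pmatrix}Y_k\widetilde R_k&-\delta^{-1}Q_k\\-\delta^{-1}(\Id-R_k)U^*&R_kY_k\end{pmatrix}.
\]

\begin{lemma}\label{inverse}
Let $0<\Im z\le y_k$. Every operator within distance $2\delta^3$ of $G^{(k)}(z)$ is invertible, and its inverse is $H_k(z)+O(\delta)$.
\end{lemma}

\begin{proof}
We drop the index $k$ from $H,Y,Q,R$ and $\widetilde R$. By \eqref{sizes}, $\norm{Y}\le2$. Multiplying out and using \eqref{rel}, we find
\[
G^{(k)}H=\Id-\delta\Omega,\qquad
\Omega=\begin{pmatrix}0&URY\\Y\widetilde R&0\end{pmatrix},
\]
and
\[
HG^{(k)}=\Id-\delta\begin{pmatrix}0&Y\widetilde RU\\RY&0\end{pmatrix}.
\]
So $G^{(k)}$ is invertible, with inverse $H+\delta H\Omega(\Id-\delta\Omega)^{-1}$. The terms of $H\Omega$ that contain $\delta^{-1}$ vanish, because $QY=0$ and $(\Id-R)R=0$. Thus $\norm{H\Omega}\lesssim1$, and the inverse is $H+O(\delta)$. Its norm is $O(\delta^{-1})$, so a perturbation of size $2\delta^3$ changes it by $O(\delta)$.
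\end{proof}

\begin{lemma}\label{zeroes}
The function $G$ is of sine type. For each $k$, the nodes of $\Lambda(G)$ that lie in $\Sigma_k$ form an interpolating sequence. The sine-type constant and these Riesz bounds are controlled by $\gamma$, $\tau$ and $\delta$ alone.
\end{lemma}

\begin{proof}
Let $z\in\Sigma_k$. If $k\notin\I$, then $G(z)$ is within $2\delta^3$ of $G^{(k-1)}(z)$. By Lemma \ref{inverse} its inverse is $O(\delta^{-1})$, and there are no zeroes in this strip.

Suppose that $k\in\I$. Put $w=e^{ia_kz}$, and define $V:\C^2\to\E$ by $V(\xi_1,\xi_2)=(\xi_1e_k,\xi_2e_k)$. By \eqref{sizes}, the operator $\widetilde G=G-wVV^*$ is within $2\delta^3$ of $G^{(k-1)}$. Hence $\widetilde G^{-1}=H_{k-1}+O(\delta)$. Consider the $2\times2$ matrix
\[
\Phi=\Id+wV^*\widetilde G^{-1}V .
\]
The kernel and cokernel of $G(z)$ have the same dimension as $\ker\Phi(z)$. When $\Phi$ is invertible,
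\begin{equation}\label{wood}
G^{-1}=\widetilde G^{-1}-w\,\widetilde G^{-1}V\Phi^{-1}V^*\widetilde G^{-1}.
\end{equation}
With $t=w/\delta$ and $\alpha=\langle(\Id-R_{k-1})U^*e_k,e_k\rangle$, the formula for $H_{k-1}$ gives
\[
\Phi=\begin{pmatrix}1&-t\\-\alpha t&1\end{pmatrix}+O(\delta^2|t|).
\]

We check that $|\alpha|\simeq1$. The upper bound is clear. The unit vector $U^*e_k$ lies in $\Ran R_k$ and is orthogonal to $\Ran R_{k-1}$. So $u=(\Id-R_{k-1})U^*e_k$ satisfies $\norm{u}\ge1$ and $R_ku=u$. Also $P_ku=\alpha e_k$, since $u\in\Ran Q_{k-1}$. By \eqref{rel}, $u=\alpha R_ke_k$, and so $|\alpha|\gtrsim1$. It follows that
\[
\det\Phi=1-\alpha t^2+O\big(\delta^2(1+|t|^2)\big).
\]

The zeroes of $1-\alpha t^2$ form a horizontal progression of step $\pi/a_k$, at height $(\log(1/\delta)+O(1))/a_k$. The discs of radius $1/a_k$ around them are disjoint and lie inside $\Sigma_k$. Outside these discs, $|1-\alpha t^2|\gtrsim1+|t|^2$, and hence $|\det\Phi|\gtrsim1$. By Rouch\'e's theorem, $\det\Phi$ has exactly one zero $\lambda$ in each disc, and this zero is simple. The minimum principle gives $|\det\Phi(z)|\gtrsim a_k|z-\lambda|\ge\rho(z,\lambda)$ in that disc.

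Condition (b) now follows from \eqref{wood}, condition (c) from the simplicity of the zeroes, and condition (a) from their location. After dilation by $a_k$, the zeroes in $\Sigma_k$ are $1$-separated and lie in the strip $1\le\Im z\le N$. By the theorem of Carleson and Shapiro--Shields \cite{SS}, their normalised scalar kernels form a Riesz sequence with bounds depending only on $N$. Expanding in an orthonormal basis of $\E$, we see that the bounds persist when the kernels are multiplied by unit vectors.
\end{proof}

\subsection{The projections}

By \eqref{sizes} and Lemma \ref{inverse}, we have $G^{-1}=H_k+O(\delta)$ on the line $\Im z=y_k$. Let $\Pi_k$ be the operator of Lemma \ref{projection} for this line. Define
\[
T_k(v_1,v_2)=\big(D\,\mathbb P_-D^*\widetilde R_kv_1,\ \ DR_k\,\mathbb P_-D^*v_2\big),\qquad(v_1,v_2)\in H^2(\E).
\]

\begin{lemma}\label{close}
We have $\norm{\Pi_k-T_k}\lesssim\delta$ for all $k$.
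\end{lemma}

\begin{proof}
The map $u\mapsto u_-|_\R$ is a contraction from $L^2$ of the line $\Im z=y_k$ into $L^2(\R)$. For $f\in H^2$ and $a\ge0$, it takes $e^{-iaz}f$ to $\mathbb P_-(e^{-iax}f)$. In particular, it annihilates $H^2$. Both facts are immediate on the Fourier side.

The off-diagonal entries of $H_k$ are constant, so they contribute nothing. For $u=G^{-1}v$ we therefore get
\[
u_-=\big(\mathbb P_-D^*\widetilde R_kv_1,\ R_k\mathbb P_-D^*v_2\big)+O(\delta\norm{v})\qquad\text{in }L^2(\R;\E).
\]
Now multiply by $G=\DD+O(\delta)$.
\end{proof}

The operators $T_k$ are built from the partial sum projections $R_k$. To make this precise, let $\K=L^2(\R_+)\oplus L^2(\R_+)$, and view $\ell^2(\I)\otimes\K$ as the space of pairs of $\ell^2(\I)$-valued functions of $t>0$. Put $\nu=\nu(t)=\lfloor\log_Nt\rfloor$, so that $k>\nu$ exactly when $a_k>t$. Let $\PP$ be the operator of multiplication by $\Id-R_{\nu(t)}$ on this space. It is a bounded idempotent which commutes with every $R_k$.

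\begin{lemma}\label{model}
There are operators $W:H^2(\E)\to\ell^2(\I)\otimes\K$ and $W^\dagger:\ell^2(\I)\otimes\K\to K_\DD$, with norms $\lesssim1$, such that
\[
T_k=W^\dagger R_kW,\qquad WW^\dagger=\PP,\qquad\PP W=W,\qquad W^\dagger\PP=W^\dagger .
\]
\end{lemma}

\begin{proof}
We treat the two components separately. Let $\F$ be the unitary Fourier transform of $H^2(\ell^2(\I))$ onto $L^2(\R_+;\ell^2(\I))$. Let $\F_-$ be the corresponding map on $H^2_-$, with the frequency reflected. Under $\F$, the projection $P_D=D\mathbb P_-D^*$ becomes multiplication by $Q_\nu$.

For the first component, take
\[
W_1=(\Id-R_\nu)U^*\F,\qquad W_1^\dagger=\F^{-1}Q_\nu U .
\]
By \eqref{rel}, $(\Id-R_\nu)U^*P_\nu=0$ and $Q_\nu UR_\nu=0$. The first identity gives $W_1W_1^\dagger=\Id-R_\nu$. The second gives $W_1^\dagger(\Id-R_\nu)=W_1^\dagger$, and hence $W_1^\dagger R_kW_1=\F^{-1}Q_\nu\widetilde R_k\F=P_D\widetilde R_k$.

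For the second component, take
\[
W_2=\F_-\mathbb P_-D^*,\qquad W_2^\dagger=D\F_-^{-1}(\Id-R_\nu).
\]
The operator $W_2$ vanishes on $DH^2$. It maps $K_D$ unitarily onto the functions with values in $\Ran Q_\nu=\Ran(\Id-R_\nu)$, and there its inverse is $D\F_-^{-1}$. The four identities follow.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{The upper estimate}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\lambda\in Z(G)$. By (b), $G^{-1}$ has a simple pole at $\lambda$, with a residue $r$ of norm at most $2\kappa\Im\lambda$. Since $rG(\lambda)=0=G(\lambda)r$, condition (c) gives $r=\langle\cdot,e_\lambda\rangle b_\lambda$ with $G(\lambda)b_\lambda=0$. The constant term in the expansion of $GG^{-1}=\Id$ shows that $\langle G'(\lambda)b_\lambda,e_\lambda\rangle=1$. Hence the functions
\[
g_\lambda(z)=\frac{G(z)b_\lambda}{\sqrt{4\pi\Im\lambda}\,(z-\lambda)}
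\]
lie in $H^2(\E)$, are biorthogonal to the kernels, and have norms at most $\kappa^2$.

Clearly $GH^2(\E)\perp M_\Lambda$. Conversely, if $f\perp M_\Lambda$, then $G^{-1}f$ is analytic in $\C_+$. Outside the disjoint discs $\rho(z,\lambda)<1/(4\kappa)$, it is bounded by $4\kappa^2|f|$. By the maximum principle in these discs, $|G^{-1}f|(x+iy)\le4\kappa^2f^*(x)$ everywhere, where $f^*$ is a non-tangential maximal function. So $f\in GH^2(\E)$.

Let $\dim\E=n$. Every $z\in\C_+$ is within distance $\rho\le1/2$ of a point $w$ outside the discs above. There $|\det G(w)|\ge(4\kappa^2)^{-n}$, while $\norm{\det G}_\infty\le\kappa^n$. Dividing $\det G$ by the Blaschke product with zeroes $Z(G)$, we get
\[
\sum_\lambda\big(1-\rho(w,\lambda)^2\big)\le2\sum_\lambda\log\frac1{\rho(w,\lambda)}\le2n\log(4\kappa^3).
\]
Thus $\sum\Im\lambda\,\delta_\lambda$ is a Carleson measure with constant at most $C(\kappa)n$. The scalar embedding theorem, applied to each coordinate, gives
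\[
\sum\Im\lambda\,|f(\lambda)|^2\le C(\kappa)\,n\norm{f}^2,\qquad f\in H^2(\E).
\]
This bounds $B(\Lambda)$. By duality and complex conjugation, it also gives
\[
\Big\|\sum\frac{\sqrt{\Im\lambda}\;u_\lambda}{x-\lambda}\Big\|_{L^2}^2\le C(\kappa)\,n\sum|u_\lambda|^2,\qquad u_\lambda\in\E .
\]
Therefore $\norm{\sum c_\lambda g_\lambda}^2\le C(\kappa)n\sum|c_\lambda|^2$, and the bound for $A(\Lambda)$ follows by biorthogonality.
\end{proof}

\subsection{The lower estimates}

We fix the constants in the following order. Let $C_0$ be the bound for $W$ and $W^\dagger$ in Lemma \ref{model}, which does not depend on $\delta$. Let $m,\eta,c_0$ be given by Lemma \ref{stable}. Then take $\delta$ small enough for Section \ref{constr} and for \eqref{final} below, and put $\eps=\delta^3/2$.

\begin{lemma}\label{blocks}
Let $\Theta$ be given by \eqref{theta}, and let $\Lambda$ satisfy \eqref{gap}. Suppose that $I$ is a block whose length $L$ is a power of $m$. If $I$ has sign $+$, then $B(\Lambda)\ge c_1L^\gamma$. If $I$ has sign $-$, then $A(\Lambda)\le c_1^{-1}L^{-\gamma}$. Here $c_1>0$ depends only on $\gamma$ and $\tau$.
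\end{lemma}

\begin{proof}
Since $G_0H^2(\E)=\Theta H^2(\E)$, the operator $P_\Lambda G_0$ has norm at most $\eps\norm{G_0}_\infty\le\delta^3$ on $H^2(\E)$. By \eqref{lift}, there is a function $G$ which satisfies \eqref{G} and $GH^2(\E)\perp M_\Lambda$. The latter means that $G(\lambda)^*e=0$ at every node of $\Lambda$. Discarding repetitions does not change $M_\Lambda$, and can only improve the Riesz bounds. So, up to unimodular factors, we may assume that $\Lambda\subset\Lambda(G)$.

Put $S_k=P_\Lambda\Pi_k$. By Lemma \ref{projection}, $S_kv$ is the unique element of $M_\Lambda$ which has the same inner products as $v$ with the kernels above the line $\Im z=y_k$, and is orthogonal to those below it. Hence $S_jS_k=S_{\min(j,k)}$. Since $T_k$ takes values in $K_\DD$, it follows from Lemma \ref{close}, \eqref{gap} and \eqref{near} that
\[
\norm{S_k-T_k}\le\norm{\Pi_k-T_k}+\norm{P_\Lambda-P_\DD}\norm{T_k}\lesssim\delta .
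\]
For an interval of integers $J=(a,b]$, put $\Delta_J=S_b-S_a$ and $R_J=R_b-R_a$. The $\Delta_J$ commute, have norms $\lesssim1$, and satisfy $\Delta_{J'}\Delta_J=\Delta_{J'}$ for $J'\subseteq J$. For small $\delta$,
\begin{equation}\label{final}
\norm{\Delta_J-W^\dagger R_JW}\le\eta .
\end{equation}

From here on $\delta$ is fixed, so the constants of Lemma \ref{zeroes} depend only on $\gamma$ and $\tau$. Let $\Lambda_k$ consist of the nodes of $\Lambda$ in $\Sigma_k$, and let $\Delta_k=\Delta_{\{k\}}$. By the description of $S_k$, the operator $\Delta_k$ vanishes on $M_{\Lambda_k}^\perp$. Consequently,
\begin{equation}\label{onestrip}
\Delta_k=\Delta_kP_{\Lambda_k},\qquad\Ran\Delta_k^*\subset M_{\Lambda_k}.
\end{equation}

Suppose that $I$ has sign $+$. The map $(c_k)\mapsto\sum x_k\otimes c_k$ identifies the space $X$ of Lemma \ref{stable} isometrically with $\ell^2(I)\otimes\K$, and turns $\one_J$ into $R_J$. We apply that lemma to the pair $R_IW$ and $W^\dagger|_X$. For $J\subseteq I$, Lemma \ref{model} gives
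\[
R_IWW^\dagger R_JW=R_I\PP R_JW=R_JW .
\]
Also $\Ran W=\Ran\PP$. This space contains $\sum_{k\in I}x_k\otimes g$ whenever $g\in\K$ is supported in $(0,\min_{k\in I}a_k)$, and such an element corresponds to a constant sequence. In view of \eqref{final}, all the hypotheses hold. For the resulting vector $v\ne0$, we use \eqref{onestrip} and the lower Riesz bound in Lemma \ref{zeroes} to get
\[
c_0L^\gamma\norm{v}^2\le\sum_{k\in I}\norm{\Delta_kv}^2\lesssim\sum_{k\in I}\norm{P_{\Lambda_k}v}^2
\lesssim\sum_{(\lambda,e)\in\Lambda}|\langle v,k_{\lambda,e}\rangle|^2\le B(\Lambda)\norm{v}^2 .
\]

Suppose now that $I$ has sign $-$. The basis $(x_k^*)$ dual to $(x_k)_{k\in I}$ satisfies $\norm{\sum c_kx_k^*}=\norm{c}_+$. We use it to identify $X$ with $\ell^2(I)\otimes\K$, so that $\one_J$ becomes $R_J^*$. Taking adjoints in Lemma \ref{model} and \eqref{final}, we see that the preceding verification applies with $(W^\dagger)^*$, $W^*$, $\PP^*$ and $\Delta_J^*$ in place of $W$, $W^\dagger$, $\PP$ and $\Delta_J$. So there is $v\neq0$ with
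\[
c_0L^\gamma\norm{v}^2\le\sum_{k\in I}\norm{\Delta_k^*v}^2 .
\]
By \eqref{onestrip} and Lemma \ref{zeroes}, we can write $\Delta_k^*v=\sum_{\Lambda_k}c_\lambda k_{\lambda,e}$, where $\norm{\Delta_k^*v}^2\simeq\sum_{\Lambda_k}|c_\lambda|^2$. Therefore
\[
A(\Lambda)\,L^\gamma\norm{v}^2\lesssim A(\Lambda)\sum_{k\in I}\sum_{\Lambda_k}|c_\lambda|^2
\le\Big\|\sum_{k\in I}\Delta_k^*v\Big\|^2=\norm{\Delta_I^*v}^2\lesssim\norm{v}^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{finite} and \ref{infinite}]
Let $n=2d$. For $d=1$ we take a single block, and the estimates are trivial because $A(\Lambda)\le1\le B(\Lambda)$. For $d\ge2$, let $L$ be the largest power of $m$ with $2L\le d$, so that $L\ge n/(4m)$. Divide $\I$ into one block of length $L$ of each sign, together with singletons. Lemma \ref{blocks} gives the estimates of Theorem \ref{finite}.

For Theorem \ref{infinite}, take $d=\infty$, and use one block of each sign and of each length $m,m^2,m^3,\dots$. Lemma \ref{blocks} gives $B(\Lambda)=\infty$ and $A(\Lambda)=0$.

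In both cases $\sum_{k\in\I}a_k<\infty$, and the claim about $\phi'$ follows from \eqref{phase}.

Finally, suppose that $\norm{G-\Theta}_\infty\le\eps/2$. Then $GO$ satisfies \eqref{G}, so it is of sine type by Lemma \ref{zeroes}. The same is then true of $G$, with a constant $\kappa$ independent of $d$. By Proposition \ref{upper}, $M_{\Lambda(G)}^\perp=GH^2(\E)$. Every unit vector in one of the spaces $GH^2(\E)$ and $\Theta H^2(\E)$ is within distance $\eps$ of the other space. This gives \eqref{gap} for $\Lambda(G)$.
\end{proof}

\begin{remark}\label{exponentials}
If \eqref{gap} holds, then $\norm{P_\Lambda-P_\DD}\le1/2$ by \eqref{near}. So $P_\DD$ is an isomorphism of $M_\Lambda$ onto $K_\DD$. The Fourier transform takes $P_\DD k_{\lambda,e}$ to a multiple of the vector exponential $t\mapsto\exp(-i\bar\lambda t)\,e$ in
\[
\bigoplus_{k\in\I}L^2(0,a_k)\oplus\bigoplus_{k\in\I}L^2(0,a_k).
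\]
The normalised exponentials are therefore complete, and their Riesz bounds agree with $A(\Lambda)$ and $B(\Lambda)$ up to a factor $2$. When $\Lambda=\Lambda(G)$, they are also uniformly minimal, by Proposition \ref{upper}. Thus both theorems can be read as statements about complete interpolating sequences for a sum of Paley-Wiener spaces.
\end{remark}

\end{document}
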